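# Exact work-accuracy frontiers of a stochastic rotary machine

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rotary molecular machine driven by a rotating trap absorbs work $W$ per cycle and completes a fraction $\eta$ of the imposed rotations. From simulations of a minimal model of F$_1$-ATP synthase, Kasper and Sivak conjectured that the line $W=\eta W^*$ is the Pareto frontier at every speed, where $W^*$ is the viscous cost of one rotation. We settle this conjecture. Below a threshold speed it holds for all barrier heights and driving strengths. At every sufficiently high speed it fails in the same model: the accuracy can approach $1/4$ while the work approaches $W^*/16$, a quarter of the conjectured minimum. This asymptotically saturates the Jensen bound $W\ge\eta^2W^*$. If the numbers of wells may vary, the same holds at every accuracy between zero and one.

## I. Introduction

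Rotary molecular machines transmit energy through soft, fluctuating components, so their output can slip relative to their input. In single-molecule experiments, F$_1$-ATP synthase is turned by a magnetic trap or by electrorotation [1,2]. Such experiments raise the question of how much work is needed to obtain a given output at a given rotation rate.

Kasper and Sivak [3] studied this question for overdamped motion in a static three-well potential and a uniformly rotating sinusoidal trap. All their simulations obeyed

$$
W\ge\eta W^*,\qquad W^*=\frac{(2\pi)^2}{\tau}\frac{k_BT}{D}, \tag{1}
$$

for cycle time $\tau$ and diffusion coefficient $D$, with equality for a flat molecular potential. They expected Eq. (1) to hold for every barrier height and driving strength, but did not derive it.

General thermodynamic bounds fall short of Eq. (1). The optimal-transport, entropic and Jensen bounds [4–6] give

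$$
W\ge\eta^2W^*, \tag{2}
$$

which is weaker by a factor $\eta$. Equation (2) says that the Stokes efficiency $\eta^2W^*/W$ [7] is at most one, whereas Eq. (1) would limit it to $\eta$. To our knowledge, it has remained open which curve limits this machine.

Here we show that the answer depends on speed. We prove Eq. (1) below a threshold speed that is independent of both energy scales. At high speed we construct machines that violate Eq. (1) and come arbitrarily close to equality in Eq. (2). All results are analytic.

The closest precedent for our lower bound is that of Busiello, Jarzynski and Raz [8], who bound dissipation using the time-averaged distribution. We also use the distribution seen from the trap. Wareham and Sivak [9] recently optimized protocols with negligible slip, and showed that ideal driving rotates the distribution rigidly at constant speed. Our high-speed machines approach the cost of that ideal while slipping. They rely on phase locking in a two-wave potential [10,11] and on a canard, an orbit that follows an unstable branch of mechanical equilibria. Such slow-fast dynamics are known on the torus and at branch crossings [12–14]. We prove directly the properties needed here.

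## II. Model

We measure energy in units of $k_BT$ and time in units of $1/D$. The machine has angle $\theta$. The trap has angle $s=vt$, with $v=2\pi/\tau>0$, and $\phi=\theta-s$ is the relative angle. Up to a constant, the energy is

$$
U=V(\theta)+K(\phi),\qquad V=-\alpha\cos N\theta,\qquad K=-\kappa\cos M\phi . \tag{3}
$$

The barrier height is $E^\ddagger=2\alpha$ and the driving strength is $E_\kappa=2\kappa$. The maximum torques are $A=N\alpha$ and $B=M\kappa$. The model of Ref. [3] has $(N,M)=(3,1)$.

An overbar denotes the uniform average over angle at fixed time, and $\oint$ denotes the uniform average over $s$. A prime denotes the angular derivative at fixed time, so $G'=G_\theta+G_\phi$ for a function $G(\theta,\phi)$. We normalize densities to $\overline P=1$. The Smoluchowski equation is then

$$
\partial_sP+(Pw)'=0,\qquad vw=-(U+\ln P)', \tag{4}
$$

where $w$ is the local mean velocity in units of $v$.

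Throughout, $P$ is the unique, smooth and positive periodic steady state (PSS). We write $\langle G\rangle=\oint\overline{PG}$ and $\|G\|^2=\langle G^2\rangle$. The accuracy, or net probability flow per cycle, and the scaled work are

$$
\eta=\langle w\rangle,\qquad \omega\equiv W/W^*=-\langle K'\rangle/v . \tag{5}
$$

## III. Methods

Integrating Eq. (4) by parts gives, for smooth periodic $G$ and $H$,

$$
\langle G_\phi\rangle=\langle wG'\rangle,\qquad \langle G_\theta\rangle=\langle(1-w)G'\rangle, \tag{6}
$$

$$
v\langle wH\rangle=\langle H'-HU'\rangle . \tag{7}
$$

The choices $G=U+\ln P$ and $H=1$ yield

$$
\omega=\|w\|^2,\qquad \eta=-\langle U'\rangle/v,\qquad \omega-\eta=\langle V'\rangle/v . \tag{8}
$$

The first relation is the standard expression for entropy production and implies Eq. (2). The last shows that flat landscapes lie exactly on the line.

Taking $G$ in Eq. (6) to depend on one angle shows that, for any $f(\theta)$ and $g(\phi)$ with $\overline f=\overline g=1$,

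$$
\langle wf\rangle=\eta,\qquad \langle(1-w)g\rangle=1-\eta . \tag{9}
$$

For any positive normalized density $p$, define

$$
\mu_p=1\big/\,\overline{1/p},\qquad \hat p=\mu_p/p .
$$

The number $\mu_p\le1$ is the Lifson–Jackson mobility [15] of the potential $-\ln p$. By the Cauchy–Schwarz inequality, it is the minimum of $\overline{pf^2}$ over $\overline f=1$, attained at $f=\hat p$.

## IV. Results

We begin with a bound that holds at every speed and for any smooth periodic $V$ and $K$. Let $p(\theta)$ and $q(\phi)$ be the cycle-averaged densities in the laboratory and trap frames, and set

$$
\Delta=1+\oint\mu_P-\mu_p-\mu_q . \tag{10}
$$

**Result 1.** *Every PSS satisfies*

$$
\eta^2\le\omega\Big(\mu_p-\oint\mu_P\Big)\le\omega(\omega-\Delta). \tag{11}
$$

*In particular, $\Delta>0$ implies $\omega\ge|\eta|+\Delta/2$.*

To prove this, note that $w$ is an angular derivative, so $\langle w\hat P\rangle=\oint\mu_P\overline w=0$. Equation (9) then gives $\eta=\langle w(\hat p-\hat P)\rangle$. Since $\langle\hat p\hat P\rangle=\langle\hat P^2\rangle=\oint\mu_P$, we have $\|\hat p-\hat P\|^2=\mu_p-\oint\mu_P$. The first inequality follows by Cauchy–Schwarz.

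Equation (9) also gives $\langle w(1-\hat q)\rangle=1-\mu_q=\|1-\hat q\|^2$, so $\omega\ge1-\mu_q$. Hence $\omega-\Delta\ge\mu_p-\oint\mu_P\ge0$, which is the second inequality. The final claim follows from $\omega(\omega-\Delta)\le(\omega-\Delta/2)^2$.

Dropping $\oint\mu_P$ from the first inequality recovers the bound of Ref. [8]. With that term kept, both inequalities are equalities for a flat landscape, at any speed and driving strength. This tightness lets us reach the linear bound.

**Result 2.** *Let $M=1$ and $N\ge3$. There is a speed $v_1>0$, depending only on $N$, such that*

$$
W>\eta W^*\qquad\text{for all } v\le v_1,\quad E^\ddagger>0,\quad E_\kappa>0 . \tag{12}
$$

*Moreover, for any fixed $\kappa>0$ and any smooth $V$ with $N$-fold symmetry,*

$$
\liminf_{v\to0}\Big(\frac{W}{W^*}-|\eta|\Big)\ge
\Big(1-\frac{1}{\overline{e^{V}}\;\overline{e^{-V}}}\Big)\frac{\beta^4-I_0(\kappa)^2}{2\beta I_0(\kappa)^3}, \tag{13}
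$$

*where $\beta=(2e^{\kappa/2}+e^{-\kappa})/3$ and $I_0$ is the modified Bessel function. The right side is positive unless $V$ is constant.*

The proof has three parts. Appendix A bounds $\Delta$ for the instantaneous equilibrium distribution. Appendix B extends this to finite speed at bounded amplitudes. Appendix C treats large amplitudes, where barrier crossing can be slower than the driving however small $v$ is.

Flat landscapes fill out the whole line. For $V=0$ the PSS is a function $b_v(\phi)$, and Eq. (4) makes $(1-w)b_v$ constant. Because $\overline w=0$, the velocity and accuracy are

$$
w_0=1-\hat b_v,\qquad \eta=1-\mu_{b_v}. \tag{14}
$$

Since $(K+\ln b_v)'=-vw_0\ge-v$, the periodic function $K+\ln b_v$ varies by at most $2\pi v$. Therefore

$$
\mu_{b_v}\le e^{2\pi v}I_0(\kappa)^{-2}. \tag{15}
$$

As $\kappa$ increases from zero to infinity, $\eta$ thus takes every value in $(0,1)$. For $v\le v_1$, the minimum work at any such accuracy is exactly $\eta W^*$, and only a flat landscape attains it.

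At high speed, barriers can instead reduce the cost.

**Result 3.** *Let $N\ne M$ be positive integers and $\eta_0=M/(N+M)$. For every $\varepsilon>0$ there is a speed $v_2$ such that, at each $v\ge v_2$, some $E^\ddagger,E_\kappa>0$ give*

$$
|\eta-\eta_0|<\varepsilon,\qquad W<(\eta_0^2+\varepsilon)W^* . \tag{16}
$$

The mechanism is a cancellation of torques. If $A=B$, the molecular and trap torques cancel along the path $\theta=\eta_0vt$. This path is alternately a minimum and a maximum of the instantaneous potential. Appendix D shows that, for large torques with a tuned difference $B-A$, a noiseless periodic orbit follows the entire path. Its velocity variance is arbitrarily small compared with $v^2$. Appendix E shows that this is the only periodic orbit and that the PSS concentrates on it.

For the F$_1$ model, the construction uses $E_\kappa+3E^\ddagger\gg v\gg1$ and $E_\kappa-3E^\ddagger\approx v/2$, and gives

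$$
\eta\to\frac14,\qquad \frac{W}{W^*}\to\frac1{16}. \tag{17}
$$

By comparison, a flat landscape with accuracy $1/8$ costs $W^*/8$. At the same speed, the tuned machine approaches twice that accuracy for half that work. By Eq. (2), no machine of accuracy $1/4$ can cost less than the limit in Eq. (17).

With $N$ molecular wells and a single-well trap, $W/(\eta W^*)$ approaches $1/(N+1)$. Thus no positive prefactor independent of $N$ can repair Eq. (1).

If traps with several wells are allowed, the values $\eta_0$ are dense in $[0,1]$, even when $N$ is restricted to multiples of three. Suppose a continuous bound $W\ge\Phi(\eta)W^*$ holds at all speeds for all threefold-symmetric landscapes and uniformly rotating traps. Then $\Phi(\eta)\le\eta^2$ on $[0,1]$, so Eq. (2) is the best such bound.

## V. Discussion

The frontier proposed by Kasper and Sivak is exact for slow driving. There it improves the Jensen bound by a factor $1/\eta$, so the Stokes efficiency cannot exceed the accuracy. Equation (13) quantifies their observation that barriers raise the cost of a successful cycle, and extends it to arbitrary landscapes with $N$-fold symmetry.

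For fast driving, the landscape can act as a reduction gear. A flat machine with accuracy $\eta$ has velocity variance $\omega-\eta^2=\eta(1-\eta)$, which is its entire excess over the Jensen bound. Tuned barriers remove almost all of this variance. The Stokes efficiency of the F$_1$ model can then approach one, although the machine completes only one rotation in four.

We have not obtained numerical values of $v_1$ or $v_2$, or the frontier between them. For $(N,M)=(3,1)$, Result 3 determines the high-speed frontier only at $\eta=1/4$. It also requires large, finely tuned energies. It therefore does not conflict with the simulations of Ref. [3], and we do not suggest that F$_1$ operates in this regime. At intermediate speeds, $\Delta>0$ gives a sufficient test for Eq. (1) that uses only angular distributions.

## Appendix A: Quasistatic distribution

Let $M=1$, and let $V$ be smooth and $N$-fold symmetric with $N\ge3$. Write $a\propto e^{-V}$ and $b\propto e^{-K}$ for the normalized Boltzmann densities, and $I_0=I_0(\kappa)$. Then $\mu_b=I_0^{-2}$. The instantaneous equilibrium is $\rho=ab/Z$, with $Z(s)=\overline{ab}$. In this appendix, averages and marginals refer to $\rho$, and $\Delta_0$ is the corresponding value of Eq. (10).

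We first bound $b_N(\phi)=N^{-1}\sum_jb(\phi+2\pi j/N)$, using the quadratic-interpolation argument familiar from Bennett's inequality [16]. The numbers $x_j=\cos(\phi+2\pi j/N)$ have mean $0$ and mean square $1/2$. So does the distribution with weights $1/3$ at $-1$ and $2/3$ at $1/2$.

Take the quadratic that meets $e^{\kappa x}$ at $-1$ and is tangent to it at $1/2$. It lies below $e^{\kappa x}$ on $[-1,1]$, because the remainder has the sign of $(x+1)(x-\frac12)^2$. Its mean depends only on the first two moments. The nodes $1$ and $-1/2$ similarly give an upper bound, so

$$
\beta\le I_0\,b_N\le\beta_+\equiv\tfrac13(e^\kappa+2e^{-\kappa/2}).
$$

Averaging over $\phi$ gives $\beta\le I_0\le\beta_+$, and hence

$$
\beta^2-I_0\ge\beta^2-\beta_+=\tfrac19(e^{\kappa/2}-e^{-\kappa})^2 . \tag{A1}
$$

Set $m=\beta/I_0\le1$. By the symmetry of $a$, we have $Z=\overline{ab_N}\ge m$.

Next we bound $\mu_q$. Let $Z_1=\overline{a\hat b}$ and $Z_2=\overline{\hat a\hat b}$, both of which have cycle average one. Then $\mu_\rho=\mu_a\mu_b/(ZZ_2)$, and Cauchy–Schwarz gives $Z_1Z_2\ge\mu_a$. Using $\mu_q\le\langle\hat b^2\rangle$ and $\oint1/Z_2\ge1$,

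$$
\mu_q-\oint\mu_\rho\le\mu_b\oint\frac1Z\Big(Z_1-\frac{\mu_a}{Z_2}\Big)\le\frac{\mu_b}{m}(1-\mu_a). \tag{A2}
$$

Finally we bound $\mu_p$. The expression $Z=m+\overline{(b_N-m)a}$ is a convex combination of $1$ and the values of $a$. Convexity of $1/x$ gives $\oint1/Z\le m+(1-m)/\mu_a$. Consequently

$$
\langle1-\hat a\rangle=1-\mu_a\oint\frac1Z\ge m(1-\mu_a),
$$

$$
\langle(1-\hat a)^2\rangle\le\frac1m\,\overline{a(1-\hat a)^2}=\frac{1-\mu_a}{m}.
$$

The trial function $f=1-m^2(1-\hat a)$ therefore gives $1-\mu_p\ge1-\langle f^2\rangle\ge m^3(1-\mu_a)$. Subtracting Eq. (A2),

$$
\Delta_0\ge(1-\mu_a)\frac{m^4-\mu_b}{m}=(1-\mu_a)\frac{\beta^4-I_0^2}{\beta I_0^3}. \tag{A3}
$$

By Eq. (A1), this is positive when $\kappa>0$ and $V$ is not constant.

## Appendix B: Finite speed at bounded amplitudes

Here $\alpha$ and $\kappa$ range over a bounded set and may have either sign. Constants $C$ may depend on this set and on $N$.

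Suppose that $Q$ is time periodic, has $\overline Q=0$, and solves $\partial_tQ=(Q'+U'Q+G)'$. We claim that, for small $v$,

$$
\sup|Q|\le C\sup|G| . \tag{B1}
$$

With $r=Q/\rho$,

$$
\frac{d}{dt}\overline{\rho r^2}=-2\overline{\rho r'^2}-2\overline{Gr'}-\overline{r^2\partial_t\rho}
\le-(C^{-1}-Cv)\overline{\rho r^2}+C\sup G^2 .
$$

Here we used Young's inequality, the Poincaré inequality with $\overline{\rho r}=0$, and $|\partial_t\rho|\le Cv$. Evaluating this when $\overline{\rho r^2}$ is maximal gives $\overline{Q^2}\le C\sup G^2$ at all times. Duhamel's formula for the heat equation over a time $t_0\le1$ then gives

$$
\sup|Q|\le Ct_0^{-1/4}\sup|G|+Ct_0^{1/2}\big(\sup|Q|+\sup|G|\big).
$$

A small fixed $t_0$ proves Eq. (B1).

Apply this to $Q=P-\rho$, for which $G'=-v\,\partial_s\rho$ and we can take $G=O(v)$. It follows that $P\to\rho$ uniformly and $\Delta\to\Delta_0$. This step works for any fixed smooth $V$. Together with Result 1 and Eq. (A3), it proves Eq. (13).

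For Eq. (12) we also need uniformity as either amplitude tends to zero. The PSS depends smoothly on $(\alpha,\kappa)$, because it corresponds to a simple isolated eigenvalue of the one-cycle propagator. Each parameter derivative of $Q$ solves an equation of the same form, with lower derivatives of $Q$ entering $G$. By induction, Eq. (B1) makes all these derivatives through fourth order $O(v)$. Since $\rho$ is bounded away from zero,

$$
|\partial_\alpha^2\partial_\kappa^2(\Delta-\Delta_0)|\le Cv .
$$

Both $\Delta$ and $\Delta_0$ are even in each amplitude, because a sign change amounts to shifting the origins of $\theta$ and $s$. Both vanish when either amplitude vanishes, because the density then depends on only one angle. Taylor's theorem therefore gives $|\Delta-\Delta_0|\le Cv\alpha^2\kappa^2$.

On the other hand, Eqs. (A1) and (A3), with $\mu_a=I_0(\alpha)^{-2}$, give $\Delta_0\ge C^{-1}\alpha^2\kappa^2$. Thus $\Delta>0$ for all positive amplitudes in the bounded set, below a common speed. Result 1 proves Eq. (12) on that set.

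## Appendix C: Finite speed at large amplitudes

Let $M=1$, $N\ge3$, $v\le1$ and $A,\kappa>0$, and set $S=1+A+\kappa$. Constants now depend only on $N$. We show that $\omega>\eta$ whenever $S$ exceeds one fixed constant and $v$ is below another. With Appendix B, this proves Eq. (12).

Take $H=\sin N\theta$ and $H=\sin\phi$ in Eq. (7). By Eq. (9), $\langle w\sin N\theta\rangle=0$ and $\langle w\sin\phi\rangle=\langle\sin\phi\rangle$, so

$$
\tfrac12A=\langle N\cos N\theta+\tfrac12A\cos2N\theta-\kappa\sin\phi\sin N\theta\rangle,
$$

$$
\tfrac12\kappa=\langle\cos\phi-v\sin\phi+\tfrac12\kappa\cos2\phi-A\sin N\theta\sin\phi\rangle .
$$

The first integrand is the $\theta$ derivative of a periodic function $G_1$, and the second is the $\phi$ derivative of a periodic function $G_2$. These satisfy $|G_i'|\le CS$. Equation (6) gives

$$
\tfrac12A=\langle(1-w)G_1'\rangle\le CS\|1-w\|,\qquad \tfrac12\kappa=\langle wG_2'\rangle\le CS\|w\| . \tag{C1}
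$$

*Both $A$ and $\kappa$ at least one.* Suppose that $\omega\le\eta$. Since $\eta^2\le\omega$, we have $\omega\le1$. We also have $\|w\|^2\le\eta$ and $\|1-w\|^2\le1-\eta$. Equation (9) then implies $\|w\|\le\|f\|$ and $\|1-w\|\le\|g\|$ for all unit-mean $f(\theta)$ and $g(\phi)$. Hence

$$
\kappa\le CS\|f\|,\qquad A\le CS\|g\| . \tag{C2}
$$

Now put $H=f^2U'$ in Eq. (7) and apply Young's inequality to the terms $2ff'U'$ and $vwf^2U'$. For any smooth $f$, this gives

$$
\big\langle f^2(\tfrac12U'^2-U'')\big\rangle\le4\|f'\|^2+v^2\max f^2 . \tag{C3}
$$

There are three cases.

1. Let $\kappa\le A/2$. Where $\sin N\theta>3/4$, we have $\frac12U'^2-U''\ge S^2/C$ for large $S$. Choose fixed smooth bumps $f$ and $f_1$ supported there, with $\overline f=1$ and $|f'|\le f_1$. Equation (C3) gives first $\|f_1\|\le C/S$ and then $S\|f\|\le C(S^{-1}+v)$. For large $S$ and small $v$, this contradicts Eq. (C2) and $\kappa\ge1$.

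2. Let $\kappa\ge2A$. The same argument, with bumps in $\phi$ supported where $\sin\phi>3/4$, contradicts $A\ge1$.

3. Let $A/2\le\kappa\le2A$. Where $\cos N\theta<-3/4$, we have $-U''\ge(3N/4-2)A\ge A/4$. A bump supported there has $\|f\|^2\le C/S$. Equation (C2) gives $\kappa\le C\sqrt S$, which is impossible for large $S$.

*One of $A$ and $\kappa$ below one.* For a positive normalized reference density $\varrho(\theta,s)$, define $y$ by $vy=-[\ln(P/\varrho)]'$. Then $\langle y\hat\varrho\rangle=0$, because $Py\hat\varrho$ is an angular derivative.

At each time, $\sqrt{P/\varrho}$ equals one somewhere and has derivative $-\frac12vy\sqrt{P/\varrho}$. Integrating and using Cauchy–Schwarz gives

$$
\Big|\sqrt{\hat\varrho P}-\sqrt{\mu_\varrho}\Big|\le\pi v\big(\overline{Py^2}\big)^{1/2}. \tag{C4}
$$

Let $\epsilon^2=\max_s\mu_\varrho$. Since $\overline{\hat\varrho}=1$, it follows that

$$
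\|\hat\varrho\|\le\epsilon+\pi v\|y\| . \tag{C5}
$$

If $\kappa<1$, take $\varrho=\rho$, so that $y=w$. Then $|\hat a-\hat\varrho|\le C\kappa\hat\varrho$ and $\epsilon\le C/I_0(\alpha)$, so $S\epsilon\to0$ as $S\to\infty$. Equations (9), (C5) and (C1) give

$$
\eta=\langle w(\hat a-\hat\varrho)\rangle\le C\kappa\|w\|(\epsilon+v\|w\|)\le C(S\epsilon+v)\,\omega .
$$

Since $\omega>0$ by Eq. (C1), we obtain $\eta<\omega$ for large $S$ and small $v$.

If $A<1$, take $\varrho\propto ab_v$. By Eq. (14), $y=w-w_0$ and $1-w=\hat b_v-y$. Now $|\hat b_v-\hat\varrho|\le CA\hat\varrho$, and Eq. (15) again gives $S\epsilon\to0$. Equation (9) implies $\langle(1-w)w_0\rangle=0$, so

$$
\omega-\eta=-\langle y(1-w)\rangle=\|y\|^2-\langle y(\hat b_v-\hat\varrho)\rangle
\ge\|y\|^2-CA\|y\|(\epsilon+v\|y\|). \tag{C6}
$$

It remains to bound $A$ by $\|y\|$. Because $\overline{G_1'}=0$, Eq. (C1) can be written as

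$$
\tfrac12A=\oint\overline{(\hat b_vP-\mu_\varrho)G_1'}-\langle yG_1'\rangle .
$$

Split $\hat b_vP-\mu_\varrho=(\hat b_v-\hat\varrho)P+(\hat\varrho P-\mu_\varrho)$ and apply Eq. (C4) to both parts. This gives

$$
A\le CS\big(A\epsilon^2+\|y\|+\|y\|^2\big).
$$

For large $S$ the first term can be absorbed on the left. Thus $A\le CS\|y\|$ if $\|y\|\le1$, and the same bound is trivial otherwise. In particular $\|y\|>0$, and Eq. (C6) yields $\omega-\eta\ge\|y\|^2(1-CS\epsilon-Cv)>0$ for large $S$ and small $v$.

## Appendix D: A nearly uniform periodic orbit

Without noise, $d\theta/dt=-A\sin N\theta-B\sin M\phi$. Define $\sigma$ and $z$ by $N\theta=\sigma+z$ and $-M\phi=\sigma-z$, and set

$$
k=\frac{N-M}{N+M},\qquad c=\frac1{1+k},\qquad u=\frac{NMvt}{N+M},
$$

$$
B+A=\frac{2NMv}{(N+M)^2}\Lambda,\qquad B-A=\frac{2NMv}{(N+M)^2}\lambda . \tag{D1}
$$

Then $0<|k|<1$ and $\sigma=u+kz$. With a dot denoting $d/du$,

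$$
\dot z=F(u,z)\equiv-\Lambda\cos\sigma\sin z+\lambda\sin\sigma\cos z-c, \tag{D2}
$$

$$
\frac1v\frac{d\theta}{dt}=\eta_0\Big(1+\frac{\dot z}{c}\Big). \tag{D3}
$$

Since $2kc<1$, we can fix an arbitrarily small $\delta\in(0,\frac12)$ such that $L=2c+\delta$ satisfies $kL<1$. Let $\gamma=\min(1,1-kL)$ and $\lambda\in[c,c+\delta]$. Constants below are independent of $\Lambda$, which is large.

Start a solution at $z(-\pi/2)=0$ and put $Y=-z$. The solution enters the region $0<Y<\pi/2$, $|\sigma|<\pi/2$. Until it first leaves,

$$
\dot Y=c-\lambda\sin\sigma\cos Y-\Lambda\cos\sigma\sin Y\le L-\frac2\pi\Lambda Y\cos\sigma . \tag{D4}
$$

Over any interval in which the net change of $Y$ is nonnegative, $\sigma=u-kY$ therefore increases by at least $\gamma$ times the elapsed time. In particular, $\sigma+\pi/2\ge\gamma(u+\pi/2)$. The solution leaves in bounded time, and not through $\sigma=-\pi/2$.

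Let $Y_*$ be the maximum of $Y$ up to the exit, attained at $u_*$, and put $\ell=Y_*/(2L)$. On $[u_*-\ell,u_*]$ we have

$$
Y\ge Y_*/2,\qquad \tfrac\pi2-\sigma\ge\gamma(u_*-u),\qquad \tfrac\pi2+\sigma\ge\gamma(u-u_*+\ell).
$$

The integral of $\cos\sigma$ over this interval is thus at least $\gamma\ell^2/(2\pi)$. Integrating Eq. (D4) gives $0\le L\ell-\gamma\Lambda Y_*\ell^2/(2\pi^2)$, so

$$
Y_*\le C\Lambda^{-1/2}. \tag{D5}
$$

The exit is therefore through the side $Y=0$, through the side $\sigma=\pi/2$, or through their common corner. Both side exits are transverse:

- On $\sigma=\pi/2$, we have $\dot\sigma=1-k(c-\lambda\cos Y)>0$.
- On $Y=0$, a tangency would have $\ddot Y=-\lambda\cos\sigma<0$, contradicting $Y>0$ just before it.

Each side exit thus occurs for a relatively open set of $\lambda$.

At $\lambda=c$, exit through the side $Y=0$ is impossible, since there $\dot Y=c(1-\sin\sigma)>0$. At $\lambda=c+\delta$, this exit must occur. Otherwise $\sigma$ reaches $\pi/2$, and $|\sigma-u|\le Y_*$ gives $\dot Y\le-\delta/2$ over a final interval whose length is independent of $\Lambda$. That contradicts Eq. (D5). By connectedness, some $\lambda\in[c,c+\delta]$ gives a corner exit, meaning $z(\pi/2)=0$. Fix this $\lambda$ and call the solution $z_0$.

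Equation (D2) has the reversal symmetry

$$
F(\pi-u,-z)=F(u,z). \tag{D6}
$$

Hence $z_0(\pi-u)=-z_0(u)$ and $z_0(3\pi/2)=0$. So $z_0$ is $2\pi$ periodic, with $|z_0|\le C\Lambda^{-1/2}$.

To bound its velocity variance, let $\Psi(u,z)=\int_0^zF(u,x)\,dx$. Along the orbit, $d\Psi/du=\Psi_u+\dot z_0^2$. Also $|F_u|\le\Lambda|z|+\lambda$. Over the half period $|u|\le\pi/2$,

$$
\int\dot z_0^2\,du\le\int\big(\tfrac12\Lambda Y^2+\lambda Y\big)\,du .
$$

The set where $\cos\sigma\le\Lambda^{-1/4}$ has length $O(\Lambda^{-1/4})$, and $\Lambda Y^2\le C$ on it. Elsewhere, $\Lambda Y^2\le C\Lambda^{-1/4}\,\Lambda Y\cos\sigma$. Since Eq. (D4) gives $\Lambda\int Y\cos\sigma\,du\le C$, we conclude that

$$
\int_0^{2\pi}\dot z_0^2\,du\le C\Lambda^{-1/4}. \tag{D7}
$$

## Appendix E: Selection of the orbit by the steady state

The translates $z_n(u)=n\pi+z_0\big(u-n(1-k)\pi\big)$ also solve Eq. (D2). They all represent one closed orbit on the torus of phases $(N\theta,M\phi)$. We show that, for large $\Lambda$, there is no other $2\pi$-periodic solution.

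The argument uses only that $\lambda$ and $c$ are bounded and that $z_0$ is symmetric and uniformly small. The substitution $z\to-z$ reverses the signs of $k$, $\lambda$ and $c$, so we may assume $0<k<1$.

Suppose another periodic solution $z$ exists along a sequence $\Lambda\to\infty$. After translation, $z_0<z<z_1$. Set $X=\pi(z-z_0)/(z_1-z_0)$, which obeys

$$
\dot X=\frac{\pi}{z_1-z_0}\Big[F(u,z)-\Big(1-\frac X\pi\Big)F(u,z_0)-\frac X\pi F(u,z_1)\Big].
$$

As a function of $X$, the right side vanishes at $0$ and $\pi$. Divided by $\Lambda$, it converges in $C^1[0,\pi]$ to $-\cos(u+kX)\sin X$, uniformly in $u$. Therefore $h=\Lambda^{-1}\ln\tan(X/2)$ satisfies, uniformly,

$$
\dot h=-\cos(u+kX)+o(1). \tag{E1}
$$

The symmetry $z(u)\mapsto\pi-z(-k\pi-u)$ exchanges $z_0$ with $z_1$ and reverses the sign of $h$. We first show that, up to this symmetry and a subsequence, $X\to0$ uniformly.

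This is immediate if $|h|$ stays bounded away from zero. Otherwise, by the Arzelà–Ascoli theorem, a subsequence converges uniformly to a periodic function $h_\infty$ that has a zero. Equation (E1) implies three facts:

1. Where $h_\infty<0$, its derivative is $-\cos u$. This set is therefore empty or a single arc centered at $\pi/2$.
2. Where $h_\infty>0$, its derivative is $-\cos(u+k\pi)$. This set is empty or a single arc centered at $3\pi/2-k\pi$.
3. The function $h_\infty$ strictly decreases on $I=(-\pi/2,\pi/2-k\pi)$ and strictly increases on $I+\pi$. An arc of zeros of positive length must avoid both intervals, so its length is at most $k\pi$.

If both signs occurred, the half-lengths of the two arcs would sum to at most $(1-k)\pi$, the distance between their centers. The other way around the circle would then contain an arc of zeros of length at least $2k\pi$. The third fact excludes this, and also excludes $h_\infty\equiv0$.

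By symmetry we may thus assume $h_\infty\le0$. Its zero set is an arc centered at $-\pi/2$, which by the third fact is a single point. The maximum of $h$ therefore occurs at a time tending to $-\pi/2$. There Eq. (E1) gives $\sin(k\max X)\to0$. Since $k<1$, we obtain $\max X\to0$.

Now $\zeta=z-z_0$ is positive and uniformly small, and Taylor's theorem gives

$$
\frac{d}{du}\ln\zeta=F_z(u,z_0)+\Lambda\,[k\sin u+o(1)]\,\zeta . \tag{E2}
$$

By Eq. (D6), $F_z(u,z_0)$ integrates to zero over a period. Periodicity of $\zeta$ then requires $\int\zeta\sin u\,du\big/\int\zeta\,du\to0$.

However, the right side of Eq. (E2) is also $-\Lambda[\cos u+o(1)]$. Thus $\zeta\propto e^{-\Lambda[\sin u+o(1)]}$, which concentrates at $u=-\pi/2$ and makes the same ratio tend to $-1$. This contradiction proves uniqueness.

Between neighboring $z_n$, the period map is an increasing map of an interval with no interior fixed point. Every trajectory therefore converges to the closed orbit. The time average along that orbit is the only invariant probability measure of the noiseless flow.

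Finally, fix a large $\Lambda$ and its $\lambda$, choose $A$ and $B$ by Eq. (D1), and let $v\to\infty$. The functions $U'/v$ and $K'/v$ do not depend on $v$. For every smooth $G$ on the torus, Eqs. (6) and (7) give

$$
\langle G_\phi+(U'/v)G'\rangle=\langle G''\rangle/v\to0 .
$$

Every weak limit of the cycle-averaged PSS is therefore invariant under the noiseless flow. By uniqueness, the PSS converges weakly to the time average on the closed orbit.

By Eqs. (5) and (8), $\eta$ and $\omega$ converge to the orbit averages of $-U'/v$ and $-K'/v$. Along the orbit, $-U'=d\theta/dt$ and $dU/dt=-(d\theta/dt)^2-vK'$. Equation (D3) then gives

$$
\eta\to\eta_0,\qquad \omega\to\eta_0^2\Big(1+\frac1{2\pi c^2}\int_0^{2\pi}\dot z_0^2\,du\Big).
$$

By Eq. (D7), the second limit is at most $\eta_0^2+C\Lambda^{-1/4}$. Choosing first $\Lambda$ and then $v_2$ sufficiently large proves Result 3.
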